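\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\Om}{\Omega_n}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\sgn}{sgn}

\title[The optimal $X_p$ constant of the Schatten classes]
{The Optimal $X_p$ Constant of the Schatten Classes and a Sharp
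Noncommutative Rosenthal Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Naor and Schechtman showed that the Schatten class $S_p$, $p\geq2$, satisfies
the $X_p$ inequality with a constant of order $p/\sqrt{\log p}$, and asked
whether the scalar order $p/\log p$ can be reached. We show that it can. In
fact, if $E_1,\ldots,E_n$ are commuting contractive projections on a tracial
noncommutative $L_p$ space, $E_1\cdots E_nh=0$, and $S$ is a uniformly random
$k$-subset of $[n]$, then
\[
 \Bigl(\E_S\Bigl\|\prod_{j\notin S}E_jh\Bigr\|_p^p\Bigr)^{1/p}
 \lesssim\frac p{\log p}\Bigl[\frac kn\sum_{j=1}^n\|h-E_jh\|_p^p
 +\Bigl(\frac kn\Bigr)^{p/2}\|h\|_p^p\Bigr]^{1/p}.
\]
The inverse-gradient decomposition of Zhang and Yang reduces this estimate to
a sum of independent operators. For such sums we prove Rosenthal's inequality
with the optimal order $p/\log p$, starting from a weighted Minkowski
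inequality for traces. It follows that the metric $X_p$ constant of $S_p$ at
the optimal scale also has order $p/\log p$.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

The $X_p$ inequality of Johnson, Maurey, Schechtman and Tzafriri \cite{JMST}
controls a Rademacher sum in $L_p$, $p\geq2$, after it is restricted to a
random set of indices. Its best constant has order $p/\log p$ \cite{JSZ}. Naor
and Schechtman extended the inequality to the Schatten class $S_p$ with a
constant of order $p/\sqrt{\log p}$, and asked whether $p/\log p$ suffices
there too \cite[Section~7]{NS}. We answer this question affirmatively. The same
order holds for operator-valued chaos of every degree and for the metric $X_p$
inequality.

Throughout, $p\in[2,\infty)$, logarithms are natural, and
$\beta_p=p/\log p$. For integers $1\leq k\leq n$ we put $t=k/n$ and let $S$ be
a uniformly random $k$-subset of $[n]=\{1,\ldots,n\}$. The vector $\eps$ is
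uniform on $\Om=\{-1,1\}^n$. The letter $\cM$ denotes a von Neumann algebra
with a normal semifinite faithful trace $\tau$, and $L_p(\cM)$ is the
associated complex Banach space, normed by $\|x\|_p=\tau(|x|^p)^{1/p}$. The
choice $\cM=B(\ell_2)$ gives $S_p$.

\begin{theorem}[Sharp $X_p$ inequality for operators]\label{thm:linear}
All $A_1,\ldots,A_n\in L_p(\cM)$ satisfy
\begin{equation}\label{eq:linear}
 \Bigl(\E_{S,\eps}\Bigl\|\sum_{j\in S}\eps_jA_j\Bigr\|_p^p\Bigr)^{1/p}
 \leq72\,\beta_p\Bigl[t\sum_{j=1}^n\|A_j\|_p^p
 +t^{p/2}\,\E_\eps\Bigl\|\sum_{j=1}^n\eps_jA_j\Bigr\|_p^p\Bigr]^{1/p}.
\end{equation}
\end{theorem}

This is a special case of an estimate which requires no product structure.

\begin{theorem}[Commuting projections]\label{thm:general}
Let $E_1,\ldots,E_n$ be commuting linear projections of norm at most one on
$L_p(\cM)$. Put $D_j=I-E_j$, and $P_B=\prod_{j\notin B}E_j$ for
$B\subseteq[n]$. If $h\in L_p(\cM)$ and $P_\varnothing h=0$, then for every
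$0<\delta\leq1$,
\begin{equation}\label{eq:refined}
 \bigl(\E_S\|P_Sh\|_p^p\bigr)^{1/p}
 \leq\frac{18}\delta\Bigl(t\sum_{j=1}^n\|D_jh\|_p^p\Bigr)^{1/p}
 +17\sqrt p\,e^{p\delta/2}\sqrt t\,\|h\|_p.
\end{equation}
In particular,
\begin{equation}\label{eq:general}
 \bigl(\E_S\|P_Sh\|_p^p\bigr)^{1/p}
 \leq72\,\beta_p\Bigl[t\sum_{j=1}^n\|D_jh\|_p^p+t^{p/2}\|h\|_p^p\Bigr]^{1/p}.
\end{equation}
\end{theorem}

The main example is the space $L_p(\Om;L_p(\cM))$, with $E_j$ the average over
$\eps_j$. We call \eqref{eq:general} in this setting the \emph{chaos
inequality}. For $h=\sum_j\eps_jA_j$ it is exactly \eqref{eq:linear}.

The dependence on $p$ comes from a moment inequality for independent operators.
Suppose that $\tau$ is finite. Let $\cN\subseteq\cA_j\subseteq\cM$, $j\in[n]$,
be unital von Neumann subalgebras, and let $\mathcal E$ be the
trace-preserving conditional expectation onto $\cN$. Following \cite{JX}, we
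call $\cA_1,\ldots,\cA_n$ \emph{independent over $\cN$} if
\begin{equation}\label{eq:independent}
 \tau(ab)=\tau(\mathcal E(a)b)
\end{equation}
whenever $a\in\cA_j$ and $b$ belongs to the von Neumann algebra generated by
$\cN$ and the $\cA_i$, $i\neq j$. Independent random matrices fit this
definition, with $\cN$ the algebra of constant matrices.

\begin{theorem}[Noncommutative Rosenthal inequality]\label{thm:rosenthal}
Let $\cA_1,\ldots,\cA_n$ be independent over $\cN$, and let $x_j\in\cA_j$
satisfy $\mathcal Ex_j=0$. Put
\[
 \ell=\Bigl(\sum_j\|x_j\|_p^p\Bigr)^{1/p},\qquad
 \sigma^2=\max\Bigl\{\Bigl\|\sum_j\mathcal E(x_j^*x_j)\Bigr\|_{p/2},
 \Bigl\|\sum_j\mathcal E(x_jx_j^*)\Bigr\|_{p/2}\Bigr\}.
\]
For every $0<\delta\leq1$,
\begin{equation}\label{eq:rosenthal}
 \Bigl\|\sum_jx_j\Bigr\|_p\leq\frac9\delta\,\ell
 +5\sqrt p\,e^{p\delta/2}\sigma.
\end{equation}
In particular, $\|\sum_jx_j\|_p\leq18\beta_p(\ell+\sigma)$.
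\end{theorem}

The order $\beta_p$ is already necessary for real random variables
\cite{JSZ}. In the next statement $x$ is uniform on $\Z_{8m}^n$, the $e_j$ are
the coordinate vectors, and $\eps_S=\sum_{j\in S}\eps_je_j$.

\begin{theorem}[Sharp metric $X_p$ inequality for operators]\label{thm:metric}
If $m\geq\sqrt{n/k}$ is an integer, then every $f:\Z_{8m}^n\to L_p(\cM)$
satisfies
\begin{align}
 &\bigl(\E_{S,x,\eps}\|f(x+4m\eps_S)-f(x)\|_p^p\bigr)^{1/p}\notag\\
 &\quad\leq290\,\beta_p\,m\Bigl[t\sum_{j=1}^n\E_x\|f(x+e_j)-f(x)\|_p^p
 +t^{p/2}\,\E_{x,\eps}\|f(x+\eps)-f(x)\|_p^p\Bigr]^{1/p}.
 \label{eq:metric}
\end{align}
\end{theorem}

For fixed $p$ and $\cM$, let $\mathfrak L_p(\cM)$ and $\mathfrak X_p(\cM)$ be
the smallest constants that can replace $72\beta_p$ in \eqref{eq:linear} and
in the chaos inequality, respectively, for all $n$ and $k$. Let
$\mathfrak M_p(\cM)$ be the smallest constant that can replace $290\beta_p$ in
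\eqref{eq:metric} for all admissible $n,k,m$.

\begin{theorem}\label{thm:constants}
For every $p\geq2$ and every $\cM\neq\{0\}$,
\[
 \mathfrak L_p(\cM)\asymp\mathfrak X_p(\cM)\asymp\mathfrak M_p(\cM)
 \asymp\frac p{\log p},
\]
with absolute implied constants.
\end{theorem}

Our strategy is taken from Zhang and Yang \cite{ZY}, who determined the order
of the chaos and metric constants for commutative $L_p$. They split $h$ into
the pieces $g_j=D_j\Delta^{-1}h$, where $\Delta=\sum_jD_j$, and observe that
$P_Sh=P_S\sum_{j\in S}g_j$. They then bound the square function of $(g_j)$,
uniformly in $p$, by integrating a reverse Poincar\'e inequality. What remains
is a sampling problem, which they solve at each point by the scalar Rosenthal
inequality. We carry their decomposition over to arbitrary commuting
projections by applying Bessel's inequality to the selectors of a random set.
The pointwise step is unavailable for operators, and
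Theorem~\ref{thm:rosenthal} replaces it. The core of its proof is the
inequality
\begin{equation}\label{eq:minkowski}
 \tau\bigl(|a+x|^qx^2\bigr)
 \leq4\Bigl[\tau\bigl(|a|^qx^2\bigr)^{1/q}
 +\tau\bigl(|x|^{q+2}\bigr)^{1/q}\Bigr]^q
\end{equation}
for self-adjoint $a,x$ and real $q>0$. It is essential that the factor $4$
does not grow with $q$.

Section~\ref{sec:gradient} treats the decomposition and its row and column
square functions. Section~\ref{sec:rosenthal} establishes
\eqref{eq:minkowski} and Theorem~\ref{thm:rosenthal}, and
Section~\ref{sec:sampling} combines the two parts. The metric inequality is
derived in Section~\ref{sec:metric}. Lower bounds and applications are in
Section~\ref{sec:optimality}, and Section~\ref{sec:context} discusses earlier
work.

\section{Commuting projections and the inverse gradient}\label{sec:gradient}

\subsection{Operator inequalities}

We refer to \cite{PX} for noncommutative $L_p$ spaces and H\"older's
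inequality. Write $|a|^2=a^*a$. For $a_1,\ldots,a_n\in L_p(\cM)$ put
\[
 \|(a_j)\|_{cr}=\max\Bigl\{\Bigl\|\sum_j|a_j|^2\Bigr\|_{p/2}^{1/2},\
 \Bigl\|\sum_j|a_j^*|^2\Bigr\|_{p/2}^{1/2}\Bigr\}.
\]
This is a norm, because its two terms are the $L_p$ norms of the column and
the row with entries $a_j$.

We use three classical facts about positive elements $A,B$ of an algebra with
finite trace. Let $0<\theta\leq1$. First, $A\leq B$ implies
$A^\theta\leq B^\theta$ (L\"owner--Heinz). Second, the Araki--Lieb--Thirring
inequality, proved in this generality by Kosaki \cite{Kosaki}, gives
\begin{equation}\label{eq:ALT}
 \|A^\theta B^\theta\|_{2/\theta}\leq\|AB\|_2^\theta.
\end{equation}
Third, Ando's inequality \cite{Ando}, extended to traces in \cite{DD}, gives
\begin{equation}\label{eq:Ando}
 \|(A+B)^\theta-A^\theta\|_s\leq\|B^\theta\|_s,\qquad1\leq s<\infty.
\end{equation}

\subsection{Reconstruction and restriction}

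Let $E_j$ and $h$ be as in Theorem~\ref{thm:general}. For $A\subseteq[n]$
define $h_A=\prod_{j\in A}D_j\prod_{j\notin A}E_j\,h$. Expanding
$I=\prod_j(D_j+E_j)$ and using commutativity, we get
\begin{equation}\label{eq:hoeffding}
 h=\sum_Ah_A,\quad h_\varnothing=0,\quad D_jh_A=\1_{\{j\in A\}}h_A,\quad
 P_Bh_A=\1_{\{A\subseteq B\}}h_A.
\end{equation}
Thus $\Delta h_A=|A|h_A$. The inverse gradient of $h$ has components
\begin{equation}\label{eq:g}
 g_j=\sum_{A\ni j}\frac{h_A}{|A|}=\int_0^1g_j(\rho)\,d\rho,
 \qquad\text{where}\quad g_j(\rho)=\sum_{A\ni j}\rho^{|A|-1}h_A.
\end{equation}
Let $R=R_\rho\subseteq[n]$ be the random set that contains each index
independently with probability $\rho$.

\begin{lemma}[Restriction factorization]\label{lem:factorization}
We have $\sum_jg_j=h$ and $\|g_j\|_p\leq\|D_jh\|_p$. Moreover,
$\|P_Bh\|_p\leq\|\sum_{j\in B}g_j\|_p$ for every $B\subseteq[n]$.
\end{lemma}

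\begin{proof}
By \eqref{eq:g},
\[
 \sum_{j\in B}g_j=\sum_{A\neq\varnothing}\frac{|A\cap B|}{|A|}\,h_A.
\]
Taking $B=[n]$ gives the first assertion. The contraction $P_B$ keeps only the
terms with $A\subseteq B$, whose coefficients equal one. Hence
$P_B\sum_{j\in B}g_j=P_Bh$, which gives the last assertion. Finally,
\eqref{eq:hoeffding} shows that $g_j(\rho)=\E_RP_{R\cup\{j\}}D_jh$. So $g_j$
is an average of contractions applied to $D_jh$.
\end{proof}

\subsection{The row and column square functions}

\begin{proposition}[Reverse Poincar\'e inequality]\label{prop:reverse}
For $0<\rho<1$, the following inequalities hold between positive elements of
$L_{p/2}(\cM)$:
\begin{equation}\label{eq:reverse}
 \sum_j|g_j(\rho)|^2\leq\frac{\E_R|P_Rh|^2}{\rho(1-\rho)},\qquad
 \sum_j|g_j(\rho)^*|^2\leq\frac{\E_R|(P_Rh)^*|^2}{\rho(1-\rho)}.
\end{equation}
Consequently,
\begin{equation}\label{eq:square}
 \|(g_j)\|_{cr}\leq\pi\|h\|_p.
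\end{equation}
\end{proposition}

\begin{proof}
The real random variables $\eta_j=(\1_{\{j\in R\}}-\rho)/\sqrt{\rho(1-\rho)}$
are orthonormal. The expectation $\E[\eta_j\1_{\{A\subseteq R\}}]$ vanishes if
$j\notin A$, and equals $\sqrt{\rho(1-\rho)}\,\rho^{|A|-1}$ if $j\in A$. With
$H=P_Rh$ we therefore have
\[
 c_j:=\E[\eta_jH]=\sqrt{\rho(1-\rho)}\,g_j(\rho).
\]
Expanding the square gives
\[
 0\leq\E\Bigl|H-\sum_j\eta_jc_j\Bigr|^2=\E|H|^2-\sum_j|c_j|^2.
\]
This is the first inequality in \eqref{eq:reverse}. The second follows from
the same computation for $H^*$.

Each $P_R$ is a contraction, so both $\E|H|^2$ and $\E|H^*|^2$ have $L_{p/2}$
norm at most $\|h\|_p^2$. By \eqref{eq:g} and the triangle inequality,
\[
 \|(g_j)\|_{cr}\leq\int_0^1\|(g_j(\rho))\|_{cr}\,d\rho
 \leq\|h\|_p\int_0^1\frac{d\rho}{\sqrt{\rho(1-\rho)}}=\pi\|h\|_p.\qedhere
\]
\end{proof}

\section{The noncommutative Rosenthal inequality}\label{sec:rosenthal}

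In this section $\tau$ is finite and all operators are bounded. Every norm
involved is then continuous in $p$, so we may assume $p>2$. Put $q=p-2$.

\subsection{A weighted Minkowski inequality}

\begin{proposition}\label{prop:minkowski}
Inequality \eqref{eq:minkowski} holds for all self-adjoint $a,x\in\cM$.
\end{proposition}

\begin{proof}
We may assume $x\neq0$. Both sides are homogeneous of degree $p$ in the pair
$(a,x)$, so we normalize $\|x\|_p=1$. Put $w=\tau(|a|^qx^2)^{1/q}$ and
$y=a+x$. We must show that $\tau(|y|^qx^2)\leq4(1+w)^q$.

We first prove that
\begin{equation}\label{eq:block}
 \bigl\||a|^sx\bigr\|_{p/(s+1)}\leq w^s,\qquad0\leq s\leq q/2,
\end{equation}
where zeroth powers are equal to one. The case $s=0$ is the normalization. For
$s>0$, put $\theta=2s/q$ and note that $\theta/2+(1-\theta)/p=(s+1)/p$. Write
$x=|x|^\theta\cdot|x|^{1-\theta}\sgn x$. The second factor has norm at most
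one in $L_{p/(1-\theta)}$. H\"older's inequality and \eqref{eq:ALT} give
\[
 \bigl\||a|^sx\bigr\|_{p/(s+1)}
 \leq\bigl\||a|^s|x|^\theta\bigr\|_{2/\theta}
 \leq\bigl\||a|^{q/2}|x|\bigr\|_2^\theta=w^s.
\]

Now write $q/2=N+\gamma$, where $N\geq0$ is an integer and $0\leq\gamma<1$,
and put $z=y^Nx$. Expand $z=(a+x)^Nx$ into words. There are $\binom Ni$ words
containing the letter $a$ exactly $i$ times. Each is a product of blocks
\[
 (a^{s_0}x)(a^{s_1}x)\cdots(a^{s_{N-i}}x),\qquad s_0+\cdots+s_{N-i}=i,
\]
so that $\sum_l(s_l+1)=N+1$. By H\"older's inequality and \eqref{eq:block},
such a word has norm at most $w^i$ in $L_{p/(N+1)}$. Multiplying it on the
left by $|a|^\gamma$ raises the first exponent to $s_0+\gamma\leq q/2$. Since
$N+1+\gamma=p/2$, the product has norm at most $w^{i+\gamma}$ in $L_2$.
Summing over the words yields
\begin{equation}\label{eq:words}
 \|z\|_{p/(N+1)}\leq(1+w)^N,\qquad
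 \bigl\||a|^\gamma z\bigr\|_2\leq w^\gamma(1+w)^N.
\end{equation}

We have $\tau(|y|^qx^2)=\tau(z^*|y|^{2\gamma}z)$. If $\gamma=0$, the result
follows from \eqref{eq:words}. Suppose $\gamma>0$. From
$y^2\leq2(a^2+x^2)$ and operator monotonicity we obtain
\[
 |y|^{2\gamma}\leq2^\gamma\bigl(|a|^{2\gamma}+Q\bigr),\qquad
 Q=(a^2+x^2)^\gamma-(a^2)^\gamma.
\]
Inequality \eqref{eq:Ando} gives
$\|Q\|_{p/(2\gamma)}\leq\|x\|_p^{2\gamma}=1$. Since $2\gamma+2(N+1)=p$,
H\"older's inequality and \eqref{eq:words} imply
\begin{align*}
 \tau(z^*|y|^{2\gamma}z)
 &\leq2\bigl\||a|^\gamma z\bigr\|_2^2
 +2\|Q\|_{p/(2\gamma)}\|z\|_{p/(N+1)}^2\\
 &\leq2(w^{2\gamma}+1)(1+w)^{2N}\leq4(1+w)^q.\qedhere
\end{align*}
\end{proof}

\subsection{Adding one summand}

\begin{lemma}\label{lem:step}
If $a,x\in\cM$ are self-adjoint and $0<\delta\leq1$, then
\begin{align}
 \|a+x\|_p^p\leq\|a\|_p^p&+p\,\tau(a|a|^qx)\notag\\
 &+3p^2e^{p\delta}\,\tau(|a|^qx^2)
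 +2p^2(2/\delta)^p\|x\|_p^p.\label{eq:step}
\end{align}
\end{lemma}

\begin{proof}
Taylor's formula gives, for real $\lambda$ and $\mu$,
\[
 |\mu|^p-|\lambda|^p-p\lambda|\lambda|^q(\mu-\lambda)
 \leq\frac{p^2}2\bigl(|\lambda|^q+|\mu|^q\bigr)(\mu-\lambda)^2.
\]
Suppose first that $a$ and $y=a+x$ have finite spectrum, with spectral
decompositions $a=\sum_i\lambda_iu_i$ and $y=\sum_l\mu_lv_l$. Multiply the
scalar inequality for $(\lambda_i,\mu_l)$ by $\tau(u_iv_l)\geq0$ and sum over
$i,l$. By the trace property,
\begin{align*}
 \sum_{i,l}\tau(u_iv_l)|\lambda_i|^q(\mu_l-\lambda_i)^2
 &=\tau(|a|^qy^2)-2\tau(|a|^qay)+\tau(|a|^qa^2)\\
 &=\tau(|a|^qx^2),
\end{align*}
and the same holds with the roles of $a$ and $y$ exchanged. Hence
\begin{equation}\label{eq:klein}
 \|y\|_p^p-\|a\|_p^p-p\,\tau(a|a|^qx)
 \leq\frac{p^2}2\bigl[\tau(|a|^qx^2)+\tau(|y|^qx^2)\bigr].
\end{equation}
Approximating $a$ and $y$ in operator norm removes the assumption on the
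spectra.

For $U,V\geq0$, distinguishing the cases $V\leq\delta U$ and $V>\delta U$
shows that $(U+V)^q\leq e^{p\delta}U^q+(2/\delta)^pV^q$. Thus
Proposition~\ref{prop:minkowski} gives
\[
 \tau(|y|^qx^2)\leq4e^{p\delta}\tau(|a|^qx^2)+4(2/\delta)^p\|x\|_p^p.
\]
Insert this bound into \eqref{eq:klein}.
\end{proof}

\subsection{Adding the summands in random order}

Applying Lemma~\ref{lem:step} in a fixed order would pair each variance
$\mathcal E(x_j^2)$ with a different partial sum. The variances could then not
be added inside the trace. A random subset avoids this difficulty.

\begin{proof}[Proof of Theorem~\ref{thm:rosenthal}]
Replace $x_j$ by
$\bigl(\begin{smallmatrix}0&x_j\\x_j^*&0\end{smallmatrix}\bigr)$, and tensor
all the algebras with the $2\times2$ matrices, equipped with the normalized
trace. This preserves independence, $\ell$ and $\|\sum_jx_j\|_p$, and does not
increase $\sigma$. We may therefore assume that the $x_j$ are self-adjoint,
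and also that $\ell>0$.

Put $v_j=\mathcal E(x_j^2)\geq0$ and $x_B=\sum_{j\in B}x_j$. With $R=R_\rho$
as in Section~\ref{sec:gradient}, define the polynomial
$F(\rho)=\E_R\|x_R\|_p^p$. Then $F(0)=0$ and
\[
 F'(\rho)=\sum_{j=1}^n\E_R\bigl[\|x_{R\setminus\{j\}}+x_j\|_p^p
 -\|x_{R\setminus\{j\}}\|_p^p\bigr].
\]
Apply Lemma~\ref{lem:step} with $a=x_{R\setminus\{j\}}$ and $x=x_j$. By
\eqref{eq:independent}, the linear term vanishes and
$\tau(|a|^qx_j^2)=\tau(|a|^qv_j)$.

Let $0\leq\rho\leq1/2$. The set $R\setminus\{j\}$ is independent of the event
$j\notin R$, and $\tau(|x_R|^qv_j)\geq0$. Hence
\[
 \E_R\,\tau\bigl(|x_{R\setminus\{j\}}|^qv_j\bigr)
 =\frac1{1-\rho}\,\E_R\bigl[\1_{\{j\notin R\}}\tau(|x_R|^qv_j)\bigr]
 \leq2\,\E_R\,\tau(|x_R|^qv_j).
\]
We can now sum over $j$. H\"older's and Jensen's inequalities give
\[
 \E_R\,\tau\Bigl(|x_R|^q\sum_jv_j\Bigr)\leq\sigma^2\,\E_R\|x_R\|_p^q
 \leq\sigma^2F(\rho)^{1-2/p}.
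\]
Writing $K=p^2(2/\delta)^p\ell^p$, we conclude that
\[
 F'(\rho)\leq6p^2e^{p\delta}\sigma^2F(\rho)^{1-2/p}+2K,
 \qquad0\leq\rho\leq1/2.
\]

The function $G(\rho)=F(\rho)+K(1-2\rho)$ is positive and at least $F$ on
$[0,1/2)$. On this interval $G'\leq6p^2e^{p\delta}\sigma^2G^{1-2/p}$, that is,
$(G^{2/p})'\leq12pe^{p\delta}\sigma^2$. Since $G(0)=K$ and $G(1/2)=F(1/2)$,
integration gives
\[
 F(1/2)^{2/p}\leq K^{2/p}+6pe^{p\delta}\sigma^2.
\]
For $\rho=1/2$ we have $\sum_jx_j=2\,\E_Rx_R$. Therefore
\[
 \Bigl\|\sum_jx_j\Bigr\|_p\leq2F(1/2)^{1/p}
 \leq\frac{4p^{2/p}}\delta\,\ell+2\sqrt{6p}\,e^{p\delta/2}\sigma.
\]
As $4p^{2/p}\leq4e^{2/e}<9$ and $2\sqrt6<5$, this proves \eqref{eq:rosenthal}.

For the last assertion take $\delta=(\log p)/(2p)$, for which
\begin{equation}\label{eq:delta}
 \frac1\delta=2\beta_p,\qquad
 \sqrt p\,e^{p\delta/2}=p^{3/4}\leq\frac4e\,\beta_p.\qedhere
\end{equation}
\end{proof}

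\section{Operator sampling and the \texorpdfstring{$X_p$}{Xp} inequality}
\label{sec:sampling}

We return to a general semifinite trace.

\begin{lemma}[Sampling $k$ operators]\label{lem:sampling}
For $a_1,\ldots,a_n\in L_p(\cM)$ and $0<\delta\leq1$,
\begin{align}
 \Bigl(\E_S\Bigl\|\sum_{j\in S}a_j\Bigr\|_p^p\Bigr)^{1/p}
 \leq t\Bigl\|\sum_{j=1}^na_j\Bigr\|_p
 &+\frac{18}\delta\Bigl(t\sum_{j=1}^n\|a_j\|_p^p\Bigr)^{1/p}\notag\\
 &+5\sqrt p\,e^{p\delta/2}\sqrt t\,\|(a_j)\|_{cr}.\label{eq:sampling}
\end{align}
\end{lemma}

\begin{proof}
Both sides are continuous in the $a_j$. Bounded elements whose left and right
supports have finite trace are dense in $L_p(\cM)$. Finitely many such
elements lie in a single corner $e\cM e$ with $\tau(e)<\infty$. We may thus
assume that $\tau$ is finite and $a_j\in\cM$.

We recall Hoeffding's comparison with sampling with replacement
\cite{Hoeffding}. Let $J_1,\ldots,J_k$ be independent and uniform on $[n]$.
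Choose $S$ uniformly among the $k$-sets that contain all of them. The joint
law is invariant under permutations of $[n]$. So $S$ is uniform and, given
$S$, each $J_r$ is uniform on $S$. Hence
$\E[\sum_ra_{J_r}\mid S]=\sum_{j\in S}a_j$, and by Jensen's inequality the
left side of \eqref{eq:sampling} is at most
\[
 \Bigl(\E\Bigl\|\sum_{r=1}^ka_{J_r}\Bigr\|_p^p\Bigr)^{1/p}
 \leq t\Bigl\|\sum_{j=1}^na_j\Bigr\|_p
 +\Bigl(\E\Bigl\|\sum_{r=1}^kx_r\Bigr\|_p^p\Bigr)^{1/p}.
\]
Here $x_r=a_{J_r}-\bar a$ and $\bar a=n^{-1}\sum_ja_j$.

Apply Theorem~\ref{thm:rosenthal} in the algebra of $\cM$-valued functions of
$(J_1,\ldots,J_k)$, with trace $\E\tau$. Take for $\cN$ the constant functions
and for $\cA_r$ the functions of $J_r$. The triangle inequality gives
$\ell\leq2(t\sum_j\|a_j\|_p^p)^{1/p}$. Also
\[
 \sum_r\E|x_r|^2=t\sum_j|a_j|^2-k|\bar a|^2\leq t\sum_j|a_j|^2,
\]
and likewise for the adjoints, so $\sigma\leq\sqrt t\,\|(a_j)\|_{cr}$. Now
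\eqref{eq:rosenthal} gives \eqref{eq:sampling}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:linear}]
Lemma~\ref{lem:factorization} bounds $\|P_Sh\|_p$ by $\|\sum_{j\in S}g_j\|_p$.
Apply Lemma~\ref{lem:sampling} with $a_j=g_j$, and use $\sum_jg_j=h$,
$\|g_j\|_p\leq\|D_jh\|_p$ and \eqref{eq:square}. The result is
\[
 \bigl(\E_S\|P_Sh\|_p^p\bigr)^{1/p}
 \leq\frac{18}\delta\Bigl(t\sum_j\|D_jh\|_p^p\Bigr)^{1/p}
 +\bigl(t+5\pi\sqrt p\,e^{p\delta/2}\sqrt t\bigr)\|h\|_p.
\]
Since $t\leq\sqrt t$ and $1+5\pi<17$, this proves \eqref{eq:refined}. For the
value of $\delta$ in \eqref{eq:delta}, both coefficients in \eqref{eq:refined}
are at most $36\beta_p$, and \eqref{eq:general} follows.

For Theorem~\ref{thm:linear}, use the algebra of $\cM$-valued functions on
$\Om$ with trace $\E\tau$, and let $E_j$ average over $\eps_j$. The function
$h=\sum_j\eps_jA_j$ has $P_Sh=\sum_{j\in S}\eps_jA_j$ and $D_jh=\eps_jA_j$.
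\end{proof}

\section{Passage to the metric inequality}\label{sec:metric}

This step is Naor's transference argument \cite{Naor}, in the form given in
\cite{ZY}. It uses only the triangle inequality in the target space, and we
include it to keep track of the constant.

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
In this proof $\|\cdot\|$ is the norm of $L_p(\Z_{8m}^n\times\Om;L_p(\cM))$,
in the variables $(x,\eps)$. Put
\[
 b_j=\|f(x+e_j)-f(x)\|,\qquad b=\|f(x+\eps)-f(x)\|.
\]

Fix $S$ and define $f_S(x)=\E_\eta f(x+2\eta_{S^c})$, where $\eta$ is uniform
on $\Om$. The vector $2\eta_{S^c}$ is the sum of $\eta_S+\eta_{S^c}$ and
$-\eta_S+\eta_{S^c}$, each of which is uniform on $\Om$. Jensen's inequality
and translation invariance therefore give
\begin{equation}\label{eq:smoothing}
 \|f-f_S\|\leq2b.
\end{equation}

Let $h(x,\eps)=f(x+2\eps)-f(x-2\eps)$, and let $E_j$ average over $\eps_j$.
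The function $h$ is odd in $\eps$, so $P_\varnothing h=0$. Moreover,
\[
 P_Sh(x,\eps)=f_S(x+2\eps_S)-f_S(x-2\eps_S).
\]
It follows that
\[
 f_S(x+4m\eps_S)-f_S(x)=\sum_{r=1}^mP_Sh\bigl(x+(4r-2)\eps_S,\eps\bigr),
\]
and each summand has norm $\|P_Sh\|$. Together with \eqref{eq:smoothing} this
gives
\begin{equation}\label{eq:jump}
 \|f(x+4m\eps_S)-f(x)\|\leq4b+m\|P_Sh\|.
\end{equation}

The function $h$ is a sum of four increments of $f$ by $\eps$, so
$\|h\|\leq4b$. The function $2D_jh$ is a difference of two increments of $f$
by $\pm4e_j$, so $\|D_jh\|\leq4b_j$. Put
$\Lambda=(t\sum_jb_j^p+t^{p/2}b^p)^{1/p}$. Then \eqref{eq:general} yields
$(\E_S\|P_Sh\|^p)^{1/p}\leq288\beta_p\Lambda$.

Finally, $m\sqrt t\geq1$ implies $b\leq m\Lambda$. Taking the $L_p$ norm of
\eqref{eq:jump} in $S$ bounds the left side of \eqref{eq:metric} by
$(4+288\beta_p)m\Lambda$. This is at most $290\beta_pm\Lambda$, because
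$\beta_p\geq e$.
\end{proof}

\section{Lower bounds and consequences}\label{sec:optimality}

The lower bounds are commutative and known \cite{JSZ,Naor}. The following
examples give them for all $p\geq2$ at once.

\begin{proof}[Proof of Theorem~\ref{thm:constants}]
The upper bounds are Theorems~\ref{thm:linear}, \ref{thm:general}
and~\ref{thm:metric}, and clearly
$\mathfrak L_p(\cM)\leq\mathfrak X_p(\cM)$. Fix $u\in L_p(\cM)$ of norm one.
Put
\[
 r=\lceil\beta_p\rceil,\qquad k=2r,\qquad n=2r^3,\qquad\text{so that }
 t=r^{-2}.
\]
Since $r\leq2\beta_p\leq3p$, we have $8r^2\leq72p^2\leq p^9$. Therefore
\begin{equation}\label{eq:probability}
 (8r^2)^{r/p}\leq e^{18},\qquad
 \Pp([r]\subseteq S)=\prod_{i=0}^{r-1}\frac{k-i}{n-i}\geq(2r^2)^{-r}.
\end{equation}

In \eqref{eq:linear} take $A_j=u$ for $j\leq r$ and $A_j=0$ otherwise. The
expression in brackets is at most $tr+t^{p/2}r^p\leq2$. Considering the event
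that $[r]\subseteq S$ and $\eps_1=\cdots=\eps_r=1$, we see that the left side
is at least $r(4r^2)^{-r/p}$. Thus
$\mathfrak L_p(\cM)\geq e^{-18}\beta_p/\sqrt2$.

In \eqref{eq:metric} take $m=r$, $\omega=e^{\pi i/(4m)}$ and
$f(x)=\sum_{j\leq r}\omega^{x_j}u$. Since $|\omega-1|\leq1/m$, the expression
in brackets is at most $2m^{-p}$. On the other hand,
\[
 f(x+4m\eps_S)-f(x)=-2\sum_{j\in S\cap[r]}\omega^{x_j}u.
\]
The events $\operatorname{Re}\omega^{x_j}\geq1/\sqrt2$ are independent and
have probability at least $1/4$. By \eqref{eq:probability}, the left side of
\eqref{eq:metric} is at least $\sqrt2\,r(8r^2)^{-r/p}$. Thus
$\mathfrak M_p(\cM)\geq e^{-18}\beta_p$.
\end{proof}

\begin{corollary}[Restrictions, partial traces and Fourier truncations]
\label{cor:examples}
Inequalities \eqref{eq:refined} and \eqref{eq:general} hold in each of the
following situations.
\begin{enumerate}
\item The function $h$ is $L_p(\cM)$-valued and has mean zero on a product of
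$n$ arbitrary probability spaces, and $E_j$ integrates out the $j$th variable.
\item The operator $h$ on $(\mathbb C^d)^{\otimes n}$ has trace zero, and
$E_j$ is the normalized partial trace over the $j$th factor, tensored with the
identity on that factor.
\item The element $h$ belongs to the $L_p$ space of the von Neumann algebra of
a discrete group with subgroups $\Gamma_1,\ldots,\Gamma_n$. Its Fourier
coefficients vanish on $\bigcap_j\Gamma_j$, and $E_j$ deletes the Fourier
coefficients outside $\Gamma_j$.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case the $E_j$ are commuting trace-preserving conditional
expectations, hence contractive projections on $L_p$, and $P_\varnothing h=0$.
\end{proof}

\begin{corollary}[Separate coefficients]\label{cor:separate}
Under the assumptions of Theorem~\ref{thm:general}, for every
$0<\alpha\leq1$,
\[
 \bigl(\E_S\|P_Sh\|_p^p\bigr)^{1/p}
 \leq\frac{18p}{\alpha\log p}\Bigl(t\sum_{j=1}^n\|D_jh\|_p^p\Bigr)^{1/p}
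 +17\,p^{(1+\alpha)/2}\sqrt t\,\|h\|_p.
\]
\end{corollary}

\begin{proof}
Take $\delta=\alpha(\log p)/p$ in \eqref{eq:refined}.
\end{proof}

\begin{remark}[Scope]
We treat tracial algebras only, and the numerical constants are not optimized.
The proof of Theorem~\ref{thm:rosenthal} uses the independence of each summand
from all the others. It gives no new bound for general noncommutative
martingales.
\end{remark}

\section{Remarks on the method and on earlier work}\label{sec:context}

\subsection{The loss in the square-function approach}

Naor and Schechtman first apply the noncommutative Khintchine inequality, at a
cost of order $\sqrt p$. They then estimate the randomly restricted square
function by a moment inequality for positive matrices, at a cost of order
$\sqrt{\beta_p}$. Neither factor can be reduced separately. For the first this
is classical. For the second, the coefficients used in
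Section~\ref{sec:optimality} satisfy
\[
 \Bigl(\E_S\Bigl\|\Bigl(\sum_{j\in S}|A_j|^2\Bigr)^{1/2}\Bigr\|_p^p\Bigr)^{1/p}
 \geq e^{-18}\sqrt{\beta_p},
\]
while the bracket in \eqref{eq:linear} is at most $2$. In that example only
about $p/\log p$ summands are present, too few for Khintchine's inequality to
be sharp. Lemma~\ref{lem:step} works with the signed sum directly, so the two
losses are never multiplied.

\subsection{Rosenthal and trace inequalities}

Junge and Xu \cite{JX} developed Rosenthal's inequality for independence over
a subalgebra. A constant of order $p$ is available even for noncommutative
martingales \cite{Randri}. Junge and Zeng \cite{JZ} obtained the coefficient
$\sqrt p$ for the variance term together with $p$ for the term measuring
individual summands. The choice $\delta=1/p$ in \eqref{eq:rosenthal} gives the
same two orders, and larger values of $\delta$ give the logarithmic gain. For
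real random variables this trade-off goes back to Pinelis and Utev \cite{PU}.

The model for Proposition~\ref{prop:minkowski} is the Minkowski-type bound of
Naor and Schechtman for $\operatorname{Tr}((A+B)^qA)$ with $A,B$ positive
semidefinite \cite[Section~7]{NS}. Expanding into words and applying
H\"older's and the Araki--Lieb--Thirring inequalities is also part of their
argument. Our version concerns self-adjoint operators of arbitrary sign, and
has the quadratic weight that a centered sum requires. Related estimates for
words appear in the cumulant method of Brailovskaya and van Handel \cite{BvH},
which treats integer moments of sums of independent random matrices. The
passage from scalars to traces in \eqref{eq:klein} is the usual proof of
Klein's inequality. Hein\"avaara's theorem that real two-dimensional subspaces
of $S_p$ embed isometrically in $L_p$ \cite{Heinavaara} is another tool for
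inequalities involving two matrices; we do not use it.

\subsection{Other \texorpdfstring{$X_p$}{Xp} inequalities}

The chaos inequality and the sharp metric scale in commutative $L_p$ are due
to Naor \cite{Naor}. Cano-M\'armol, Conde-Alonso and Parcet \cite{CCP1,CCP2}
proved versions for group algebras and for noncommutative $L_p$ spaces, using
Riesz transforms. The new content of Theorem~\ref{thm:metric} is therefore the
order of the constant. In the commutative case that order was found by Zhang
and Yang \cite{ZY}. Areshidze \cite{Areshidze} gave a martingale approach to
it, based on Hitczenko's inequality \cite{Hitczenko}. The reduction in
\cite{ZY} leads to independent summands, which is why it suits our purpose.

Lemma~\ref{lem:factorization} and the integration in
Proposition~\ref{prop:reverse} follow \cite{ZY}, where the reverse Poincar\'e
inequality rests on the biased-sign identity of Ivanisvili, van Handel and
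Volberg \cite{IVV}. Using selectors in place of biased signs changes the
constant from $\pi/2$ to $\pi$ and removes the need for a cube. The $g_j$ are
the Shapley values of the vector-valued game $B\mapsto P_Bh$, and
\eqref{eq:g} is Owen's formula for them \cite{Owen}. We know of no earlier
proof of Theorem~\ref{thm:linear} or Theorem~\ref{thm:rosenthal} with a
constant of order $p/\log p$.

\subsection*{Disclosure}

This manuscript was written by an AI model and has not been refereed.

\end{document}
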